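\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=magenta,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\tilde}[1]{\widetilde{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand*{\QEDA}{\hfill\ensuremath{\Diamond}}

\begin{document}
\title[Correlated equilibrium polytopes of structured games]{On the dimensions of correlated equilibrium polytopes of structured games}
\author{Claude}
\date{Autonomous unpublished manuscript}

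\begin{abstract}
Draisma, Hoyer, and Portakal proved that the correlated equilibrium polytope of a generic game is a singleton or the full-dimensional polytope of a subgame. We extend their theorem to games that are generic only within a prescribed family. Its conclusion holds for every game after a generic perturbation by three-player interactions, and for generic symmetric games. It fails on an open set of polymatrix games, so the number three is optimal. For every pattern of interactions between the players, we determine the affine hull of the polytope of a generic game with that pattern, and we characterize the dimensions that occur. For graphical games, and for polymatrix games on the complete graph, we list these dimensions explicitly.
\end{abstract}
\maketitle

\section{Introduction}
A correlated equilibrium, in the sense of Aumann \cite{Aumann}, is a distribution of private recommendations that no player wants to disobey. The correlated equilibria of a finite game $G$ form a polytope $P_G$. Viossat showed that, generically, $P_G$ does not have codimension one in the probability simplex, provided that two players have a choice to make \cite[Proposition 7]{Viossat10}. Brandenburg, Hollering, and Portakal \cite{BHP} conjectured a description of the lower-dimensional polytopes of generic $2\times n$ games. Draisma, Hoyer, and Portakal \cite[Theorem 3.13]{DHP} proved it for all formats, in the following form. Let $\tilde G$ be the subgame on the strategies that are used in some correlated equilibrium. If $G$ is generic, then
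\begin{equation}\label{eq:star}
P_G=P_{\tilde G},\quad\text{and $P_{\tilde G}$ is full-dimensional or a singleton.}\tag{$*$}
\end{equation}
Here generic means that no maximal minor of the system of inequalities defining $P_G$ vanishes, unless it vanishes for all games.

Games with many players are usually specified by local interactions or by symmetry \cite{KKLO,PR}. Such families have measure zero, and they may contain no generic game at all (Remark~\ref{rem:generic}). We therefore call a game \emph{generic in} an affine space $\cX$ of games if none of the minors vanishes, unless it vanishes on all of $\cX$. Our main theorem shows how little genericity \eqref{eq:star} requires. The theorem of \cite{DHP} is the case where $\cX$ consists of all games.

\begin{theorem}[Theorem~\ref{thm:main} and Example~\ref{ex:hexagon}]\label{thm:intro1}
Suppose that $\cX$ is closed under giving any set of at most three players an additional common payoff that depends only on their strategies. Then every game that is generic in $\cX$ satisfies \eqref{eq:star}. The same holds if $\cX$ is the space of symmetric games. The first statement is false with ``two'' in place of ``three''.
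\end{theorem}

Thus one may start from a completely arbitrary game with $n$ players and $d$ strategies each. It suffices to perturb it in a fixed space of dimension $O(n^3d^3)$, instead of perturbing all $nd^n$ payoffs.

Our second theorem says what replaces \eqref{eq:star} when interactions are missing. An \emph{interaction structure} $\cK$ lists, for each player, the sets of players whose strategies may enter a summand of that player's payoff. Write $d_i$ and $e_i$ for the numbers of strategies of player $i$ in $G$ and $\tilde G$.

\begin{theorem}[Theorem~\ref{thm:structure}]\label{thm:intro2}
Let $G$ be generic among the games with interaction structure $\cK$. Then $P_G=P_{\tilde G}$, and there is a set $F$ of players such that
\[
\dim P_G=\prod_{i=1}^n e_i-1-\sum_{T\in\cK(F)}\ \prod_{i\in T}(e_i-1),
\]
where $\cK(F)$ is the set of interactions contained in $F$. The pairs $(e,F)$ that occur are characterized by two combinatorial conditions and a rank condition.
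\end{theorem}

We have no closed form for the rank condition for arbitrary $\cK$, but we solve it for the standard models. Call player $i$ \emph{active} if $e_i\geq2$. Call $e$ \emph{feasible} if $1\le e_i\le d_i$ for all $i$ and every active player has an active neighbor.

\begin{theorem}\label{thm:lists}
The following are the complete lists of dimensions of $P_G$ for games that are generic in the given family.
\begin{enumerate}
\item Graphical games on any directed graph: the numbers
\[\prod_i e_i-1-\sum_{\{i,j\}\in\mathcal M}(e_i^2-1).\]
Here $e$ is feasible, and $\mathcal M$ is any set of pairs $\{i,j\}$ with $e_i=e_j\geq 2$ in which each player is the only active neighbor of the other.
\item Polymatrix games on the complete graph: the numbers $\prod_i e_i-1$ for feasible $e$, and the numbers $\sum_{|T|\geq3}\prod_{i\in T}(e_i-1)$ for those feasible $e$ for which the decreasing rearrangement $f_1\geq\dots\geq f_n$ of the $e_i-1$ satisfies
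\begin{equation}\label{eq:super}
f_1=\sum_{j>1}f_j\qquad\text{and}\qquad f_i\geq\sum_{j>i}f_j\quad\text{for all }i.
\end{equation}
\item Polymatrix games on any graph, with all $d_i=2$: the numbers $2^{|I|}-1-|F|-\epsilon(F)$. Here $I$ induces a subgraph without isolated vertices, $F$ is any union of components of that subgraph that are trees with a perfect matching, and $\epsilon(F)$ is the number of edges in $F$.
\end{enumerate}
\end{theorem}

Our proofs are independent of \cite{DHP}. They use the dual vectors of Myerson \cite{Myerson}, which go back to \cite{HS,NM} and were developed by Viossat \cite{Viossat10}. A dual vector defines a Markov chain on the strategies of each player. The envelope argument of linear programming shows that each direction in $\cX$ forces a stationarity relation on \emph{all} correlated equilibria, and we compare the number of these relations with the number of incentive constraints. The final count is modeled on that of Rudov, Sandomirskiy, and Yariv \cite{RSY}. They proved that a regular Nash equilibrium is a vertex of $P_G$ exactly when at most two players randomize, and they also treated symmetric equilibria.

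The players in $F$ turn out to play a transformed zero-sum game. Related rigidity phenomena are known for zero-sum polymatrix games \cite{CCDP} and for harmonic games \cite{CMOP}, and uniqueness of the correlated equilibrium is known to be an open condition \cite{Viossat08}. Our rank condition decides when such rigidity persists on an open set of games with a given interaction structure.

\section{Preliminaries}
Let $G=(n,S,X)$ be a game with $n\geq2$ players, strategy sets $S^{(i)}=[d_i]$, and payoffs $X^{(i)}\in\RR^S$, where $S=\prod_iS^{(i)}$. Set $D:=|S|$. We regard elements of $\RR^S$ both as functions and as signed measures, with the standard pairing $\langle\cdot,\cdot\rangle$. For $T\subseteq[n]$, we write $s_T$ for the corresponding part of $s\in S$ and $p_T$ for the marginal of $p\in\RR^S$. The slice of $p$ at $s_i=k$ is denoted by $p_{-i,k}$. For distinct $k,\ell\in S^{(i)}$, the \emph{incentive constraint} $H^{(i)}_{k,\ell}\in\RR^S$ is
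\[
H^{(i)}_{k,\ell}(s):=\one_{s_i=k}\,\bigl(X^{(i)}(k,s_{-i})-X^{(i)}(\ell,s_{-i})\bigr).
\]
The polytope $P_G$ consists of the probability distributions $p$ on $S$ with $\langle p,H^{(i)}_{k,\ell}\rangle\geq0$ for all $i,k,\ell$. It is non-empty \cite{HS}, and it is \emph{full-dimensional} if $\dim P_G=D-1$. A \emph{subgame} is obtained by restricting the payoffs to a product of non-empty subsets of the $S^{(i)}$.

\begin{definition}
Let $\tilde S^{(i)}$ be the set of $k$ such that $p_{-i,k}\neq0$ for some $p\in P_G$. Let $e_i:=|\tilde S^{(i)}|$, and let $\tilde G$ be the subgame on $\tilde S:=\prod_i\tilde S^{(i)}$. A constraint is \emph{tight} if it vanishes on all of $P_G$. Player $i$ is \emph{frozen} if some $H^{(i)}_{k,\ell}$ with $k\in\tilde S^{(i)}$ is tight. The \emph{type} of $G$ is the pair $(e,F)$, where $F$ is the set of frozen players.
\end{definition}

Extending measures by zero, we always have $P_G\subseteq P_{\tilde G}$.

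\begin{definition}
Let $A_G$ be the matrix whose rows are the incentive constraints and the $D$ unit vectors. A \emph{family} is an affine subspace $\cX\subseteq(\RR^S)^n$, and a \emph{direction} of $\cX$ is a difference of two of its elements. The game $G$ is \emph{generic in} $\cX$ if $X\in\cX$ and every $D\times D$ minor of $A_G$ that is not identically zero on $\cX$ is non-zero at $X$.

The family is \emph{$r$-rich} if, for every $T\subseteq[n]$ with $|T|\le r$ and every function $\phi$ of $s_T$, it has the direction $Y$ given by $Y^{(i)}=\phi$ for $i\in T$ and $Y^{(i)}=0$ for $i\notin T$.
\end{definition}

The generic games form a dense open subset of full measure in $\cX$. For $\cX=(\RR^S)^n$ we recover the genericity of \cite{BHP,DHP}. The family of \emph{symmetric games} is defined when all $d_i$ are equal. It consists of the payoffs $X^{(i)}(s)=u(s_i;s_{-i})$, with $u$ symmetric in its last $n-1$ arguments.

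\begin{definition}
An \emph{interaction structure} is a tuple $\cK=(\cK_1,\dots,\cK_n)$. Here $\cK_i$ is a non-empty collection of subsets of $[n]$ containing $i$, closed under deleting elements other than $i$. The family $\cX_\cK$ consists of all $X$ such that each $X^{(i)}$ is a sum of functions of $s_T$ with $T\in\cK_i$. The \emph{neighbors} of $i$ are the $j\neq i$ with $\{i,j\}\in\cK_i$. For $F\subseteq[n]$, let $\cK(F)$ be the set of all $T\subseteq F$ that lie in some $\cK_i$.
\end{definition}

\begin{example}
Given a directed graph with neighbor sets $N(i)$, the choice $\cK_i=\{T\mid i\in T\subseteq N(i)\cup\{i\}\}$ yields the \emph{graphical games}. For the complete graph these are all games. Given an undirected graph, letting $\cK_i$ consist of $\{i\}$ and the edges at $i$ yields the \emph{polymatrix games}. For the complete graph this family is $2$-rich. \QEDA
\end{example}

\begin{remark}\label{rem:generic}
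\begin{enumerate}
\item Every minor of the matrix of incentive constraints is, up to sign, a maximal minor of $A_G$, as one sees by adding unit rows. In particular, a game that is generic in a $1$-rich family has \emph{no ties}: $X^{(i)}(k,s_{-i})\neq X^{(i)}(\ell,s_{-i})$ for $k\neq\ell$.
\item Consider the $3$-rich family $\cX_\cK$ with $\cK_i=\{T\ni i\mid |T|\le3\}$. The alternating sum of any incentive constraint over a $2\times2\times2\times2$ subcube of $S$ is zero, so all $16\times16$ minors of incentive constraints in these columns vanish. If $n\geq20$ and all $d_i\geq2$, one of these minors is not identically zero on the space of all games: take a suitable row from each of $16$ further players. Then no game of the family is generic in the sense of \cite{DHP}.
\end{enumerate}
\end{remark}

The precise form of the main theorem also covers smaller amounts of genericity.

\begin{theorem}\label{thm:main}
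Let $G$ be generic in a family $\cX$.
\begin{enumerate}
\item If $\cX$ is $1$-rich, then $P_G$ and $P_{\tilde G}$ have the same affine hull. If, moreover, every subgame of $G$ has a pure Nash equilibrium, as in a potential game, then $P_G=P_{\tilde G}$ and $P_{\tilde G}$ is full-dimensional.
\item If $\cX$ is $2$-rich, then $P_G=P_{\tilde G}$ with $P_{\tilde G}$ full-dimensional, or else there are distributions $\mu_i$ such that $p_{\{i,j\}}=\mu_i\otimes\mu_j$ for all $p\in P_G$ and all $i\neq j$.
\item If $\cX$ is $3$-rich, then \eqref{eq:star} holds.
\item If $\cX$ is the family of symmetric games, then \eqref{eq:star} holds, and $P_{\tilde G}$ is full-dimensional when $n\geq3$.
\end{enumerate}
\end{theorem}

For the classification we need the rank condition announced in the introduction.

\begin{definition}\label{def:admissible}
Fix $\cK$, a set $F\subseteq[n]$, and integers $e_i\geq2$ for $i\in F$. Let $E_i$ be a real vector space of dimension $e_i-1$, and let $E_T:=\bigotimes_{i\in T}E_i$. A \emph{zero-sum system} $B$ consists of tensors $B_{i,T}\in E_T$, for $i\in T\subseteq F$ and $|T|\geq2$, such that $B_{i,T}=0$ for $T\notin\cK_i$ and $\sum_{i\in T}B_{i,T}=0$ for every $T$. It defines linear maps
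\begin{align*}
J_B&:\bigoplus_{i\in F}E_i^*\to\bigoplus_{j\in F}E_j, &(x_i)&\mapsto\Bigl(\sum_{i\neq j}x_i\cdot B_{i,\{i,j\}}\Bigr)_j,\\
\Phi_B&:\bigoplus_{i\in F}\operatorname{End}(E_i)\to\bigoplus_{T\in\cK(F),\,|T|\geq2}E_T, &(\gamma_i)&\mapsto\Bigl(\sum_{i\in T}\gamma_i\cdot B_{i,T}\Bigr)_T,
\end{align*}
where $x_i$ and $\gamma_i$ act on the factor $E_i$. We call $(e,F)$ \emph{admissible} if $J_B$ and $\Phi_B$ are surjective for some $B$. This includes the case $F=\emptyset$.
\end{definition}

Zero-sum systems form a vector space, and surjectivity is a Zariski-open condition. So the two conditions can be tested separately, and at a general $B$.

\begin{theorem}\label{thm:structure}
Let $G$ be generic in $\cX_\cK$, of type $(e,F)$. Then $P_G=P_{\tilde G}$. There are positive distributions $\mu_i$ on $\tilde S^{(i)}$, for $i\in F$, such that the affine hull of $P_G$ is
\[
\Bigl\{p\in\RR^{\tilde S}\ \Big|\ \langle p,\one\rangle=1,\ \ p_T=\bigotimes_{i\in T}\mu_i\ \text{ for all }T\in\cK(F)\Bigr\},
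\]
and $\dim P_G$ is given by the formula in Theorem~\ref{thm:intro2}. A pair $(e,F)$ is the type of a game that is generic in $\cX_\cK$ if and only if
\begin{enumerate}
\item[(T1)] $e$ is feasible;
\item[(T2)] $F$ consists of active players and contains all active neighbors of its members; and
\item[(T3)] $(e,F)$ is admissible.
\end{enumerate}
\end{theorem}

\section{Proof of the main theorem}
Fix a game $G$, and let $U\subseteq\RR^{\tilde S}$ be the linear span of $P_G$. By Tucker's theorem \cite{Tucker}, for every real matrix $A$ there are vectors $p$ and $y\geq0$ such that $Ap\geq0$, $y^\top A=0$, and $Ap+y$ has positive entries. For $A=A_G$, the vector $y$ is then positive exactly at the rows that vanish on $P_G$. Up to normalization, it is a strong and full dual vector in the sense of \cite{Viossat10}. Denote its entry at $H^{(i)}_{k,\ell}$ by $\alpha^{(i)}_{k,\ell}$, and its entry at the unit vector of $s$ by $g(s)$. For $u\in\RR^{S^{(i)}}$, set
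\begin{equation}\label{eq:L}
(L_iu)(k):=\sum_{\ell\neq k}\alpha^{(i)}_{k,\ell}\bigl(u(\ell)-u(k)\bigr).
\end{equation}
We let $L_i$ and its transpose act on tensors through the $i$-th factor. Then
\begin{equation}\label{eq:dual}
L_iX^{(i)}=-\sum_{k\neq\ell}\alpha^{(i)}_{k,\ell}H^{(i)}_{k,\ell}\qquad\text{and}\qquad\sum_iL_iX^{(i)}=g\geq0.
\end{equation}
Note that $g$ is positive outside $\tilde S$.

\begin{lemma}\label{lem:envelope}
If $G$ is generic in $\cX$, then $\sum_i\langle p,L_iY^{(i)}\rangle=0$ for every $p\in U$ and every direction $Y$ of $\cX$.
\end{lemma}
\begin{proof}
By linearity we may assume that $p$ is a vertex of $P_G$. Choose $D-1$ independent rows of $A_G$ that vanish at $p$. Let $G_t$ be the game with payoffs $X+tY$, and let $v(t)$ be the vector of signed maximal minors of the corresponding $D-1$ rows of $A_{G_t}$. We choose the overall sign so that $v(0)$ is a positive multiple of $p$. Each entry of $A_{G_t}v(t)$ is identically zero or, up to sign, a maximal minor of $A_{G_t}$. By genericity, its sign is constant for $t$ near $0$. Normalizing $v(t)$ therefore gives $p(t)\in P_{G_t}$ with $p(t)\to p$ as $t\to0$.

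Summing the incentive constraints of $G_t$ with the weights $\alpha^{(i)}_{k,\ell}$ gives
\[
0\geq\sum_i\langle p(t),L_i(X^{(i)}+tY^{(i)})\rangle=\langle p(t),g\rangle+t\sum_i\langle p(t),L_iY^{(i)}\rangle\geq t\sum_i\langle p(t),L_iY^{(i)}\rangle.
\]
Divide by $t$, and let $t$ tend to $0$ from either side.
\end{proof}

The operator $L_i$ generates a continuous-time Markov chain with rates $\alpha^{(i)}_{k,\ell}$. We use two standard facts about finite chains. The support of a stationary distribution is a union of closed communicating classes. On one such class, the kernel of the generator consists of the constants, and the kernel of its transpose is spanned by a positive distribution.

From here through Proposition~\ref{prop:oneclass}, we assume that
\begin{equation}\label{eq:R}
\text{some $q$ in the relative interior of $P_G$ satisfies $L_i^\top q_{\{i\}}=0$ for all $i$.}
\end{equation}
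The support of $q_{\{i\}}$ is $\tilde S^{(i)}$. So this set is a disjoint union of closed communicating classes, which we simply call \emph{classes}. Let $m_i$ be their number, and let $f_i:=e_i-m_i$. Player $i$ is frozen if and only if $f_i>0$. We have
\[\RR^{\tilde S^{(i)}}=M_i\oplus Z_i,\qquad\dim M_i=m_i,\qquad\dim Z_i=f_i,\]
where $M_i$ is spanned by the stationary distributions $\mu_C$ of the classes $C$, and $Z_i$ consists of the measures with mass zero on each class. The map $L_i^\top$ vanishes on $M_i$ and is an automorphism of $Z_i$. We call $H^{(i)}_{k,\ell}$ \emph{internal} if $k$ and $\ell$ lie in the same class. Every tight constraint with $k\in\tilde S^{(i)}$ is internal.

The computations in the next lemma are familiar from dual reduction \cite{Myerson,Viossat10}.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item The function $g$ vanishes on $\tilde S$, and $U$ is cut out of $\RR^{\tilde S}$ by the tight internal constraints.
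\item The polytopes $P_G$ and $P_{\tilde G}$ have the same affine hull.
\item For $w\in\bigotimes_{j\neq i}M_j$, the function $u(k):=\langle w,X^{(i)}(k,\cdot)\rangle$ is constant on each class of player $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The distribution $\bigotimes_iq_{\{i\}}$ has support $\tilde S$ and is killed by every $L_i^\top$. Pairing it with \eqref{eq:dual} gives $g=0$ on $\tilde S$. So no coordinate in $\tilde S$ vanishes identically on $P_G$. The claim follows, since the span of a polyhedral cone is cut out by those defining inequalities that vanish on the cone.

(2) The constraints $H^{(i)}_{k,\ell}$ with $k\in\tilde S^{(i)}$ and $\ell\notin\tilde S^{(i)}$ are not tight, so they are positive at $q$. Hence the two polytopes agree in a neighborhood of $q$.

(3) Fix $s_i=k\in\tilde S^{(i)}$ in the second identity of \eqref{eq:dual}, and pair with $w$. The terms with $j\neq i$ vanish, and we obtain $(L_iu)(k)=0$.
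\end{proof}

\begin{lemma}\label{lem:outside}
Suppose that $\langle p,L_j\psi\rangle=0$ for all $p\in U$, all $j$, and all functions
\[
\psi(s)=\one_{s_i=k}\,\bigl(X^{(j)}(\ell,s_{-i})-X^{(j)}(k,s_{-i})\bigr),\qquad i\neq j,\ k\in\tilde S^{(i)},\ \ell\in S^{(i)}.
\]
Then $P_G=P_{\tilde G}$. In particular, if $F=\emptyset$, then $P_G=P_{\tilde G}$ and $P_{\tilde G}$ is full-dimensional.
\end{lemma}
\begin{proof}
Let $p\in P_{\tilde G}$. Then $p\in U$ by Lemma~\ref{lem:classes}(2). Consider a non-zero slice $w=p_{-i,k}$, and set $u(\ell):=\langle w,X^{(i)}(\ell,\cdot)\rangle$. We must show that $k$ maximizes $u$ on $S^{(i)}$. Since the tight constraints vanish on $U$, we have $(L_iu)(k)=0$. For $\ell\notin\tilde S^{(i)}$, the hypothesis and \eqref{eq:dual} give
\[
(L_iu)(\ell)=(L_iu)(\ell)-(L_iu)(k)=\langle w,g(\ell,\cdot)-g(k,\cdot)\rangle=\langle w,g(\ell,\cdot)\rangle>0.
\]
By \eqref{eq:L}, such an $\ell$ does not maximize $u$. So the maximum is attained on $\tilde S^{(i)}$, where $k$ is a maximizer because $p\in P_{\tilde G}$.

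If $F=\emptyset$, then all rates out of $\tilde S^{(j)}$ are zero, so $L_j\psi$ vanishes on $\tilde S$. Moreover, $U=\RR^{\tilde S}$ by Lemma~\ref{lem:classes}(1).
\end{proof}

To count constraints, we restrict them to the space
\[
W:=\bigoplus_{i=1}^nW_i,\qquad W_i:=M_1\otimes\dots\otimes M_{i-1}\otimes Z_i\otimes M_{i+1}\otimes\dots\otimes M_n.
\]

\begin{lemma}\label{lem:W}
The internal constraints of player $j$ vanish on $W_j$. Their restrictions to $W$ span a space of dimension at most $f_j$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:classes}(3). An element $z\in\bigoplus_{i\neq j}W_i$ can be written uniquely as $\sum_C\mu_C\otimes w_C$, with $C$ running over the classes of player $j$. For $k,\ell\in C$ we have
\[\langle z,H^{(j)}_{k,\ell}\rangle=\mu_C(k)\,\langle w_C,X^{(j)}(k,\cdot)-X^{(j)}(\ell,\cdot)\rangle.\]
For fixed $C$, these linear forms in $z$ span a space of dimension at most $|C|-1$.
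\end{proof}

\begin{proposition}\label{prop:oneclass}
Let $N(i)\subseteq[n]\setminus\{i\}$ be sets such that $X^{(i)}$ depends only on $s_i$ and $s_{N(i)}$. Suppose that $L_i^\top p_T=0$ for all $i$ and all $p\in U$, whenever $T=\{i\}$ or $T=\{i,j\}$ with $j\in N(i)$. Then every $i\in F$ satisfies $f_i\le\sum_{j\neq i}f_j$, and $m_j=1$ for all $j\in N(i)\cup\{i\}$.
\end{proposition}
\begin{proof}
For each $i$ choose one set $T_i$ as in the hypothesis. Consider the linear map on $W$ that sends $z=\sum_iz_i$, with $z_i\in W_i$, to the tuple of marginals $(z_i)_{T_i}$. Its image is the direct sum of the spaces $Z_i$ (if $T_i=\{i\}$) and $Z_i\otimes M_j$ (if $T_i=\{i,j\}$). It vanishes on $U\cap W$, because $L_i^\top z=L_i^\top z_i$ and $L_i^\top$ is injective on $Z_i$. By Lemmas~\ref{lem:classes}(1) and~\ref{lem:W}, the codimension of $U\cap W$ in $W$ is at most $\sum_if_i$. The $i$-th summand of the image has dimension at least $f_i$, so it has dimension exactly $f_i$. Hence $m_j=1$ whenever $i\in F$ and $j\in N(i)$.

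Likewise, the marginal map $W_i\to Z_i$ is surjective and vanishes on $U\cap W_i$. If $j\neq i$ and $i\notin N(j)$, then the constraints of player $j$ do not depend on $s_i$, so they vanish on $W_i$. Thus Lemma~\ref{lem:W} gives
\[f_i\le\sum_{j:\ i\in N(j)}f_j.\]
In particular, each $i\in F$ lies in $N(j)$ for some $j\in F$, and so $m_i=1$.
\end{proof}

We write $f_T:=\prod_{i\in T}f_i$.

\begin{lemma}\label{lem:numbers}
Let $c\geq1$, and let $f_1,\dots,f_c$ be positive integers such that $f_i\le\sum_{j\neq i}f_j$ for all $i$ and $\sum_{|T|\in\{2,3\}}f_T<\sum_if_i^2$. Then $c=2$ and $f_1=f_2$.
\end{lemma}
\begin{proof}
Assume that $f_1\geq\dots\geq f_c$. If $c\geq3$, then adding the inequalities
\[f_1^2\le\sum_{j>1}f_1f_j,\qquad f_2^2\le f_1f_2f_3,\qquad f_j^2\le f_{j-1}f_j\quad(j\geq3)\]
contradicts the second hypothesis. For $c\le2$, the first hypothesis gives the claim.
\end{proof}

When $m_i=1$, we write $\mu_i$ for the stationary distribution on $\tilde S^{(i)}$, and $E_i$ for the space of functions on $\tilde S^{(i)}$ with $\mu_i$-mean zero. Then $\dim E_i=f_i=e_i-1$, and $L_i$ is an automorphism of $E_i$. For a set $T$ of such players, we regard $E_T=\bigotimes_{i\in T}E_i$ as a space of functions on $\tilde S$. The space of all functions of $s_T$ on $\tilde S$ is $\bigoplus_{T'\subseteq T}E_{T'}$, where $E_\emptyset$ consists of the constants. By $U^\perp$ we denote the annihilator of $U$ in $\RR^{\tilde S}$.

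\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cX$ be $r$-rich with $r\geq1$. Lemma~\ref{lem:envelope} gives $(\sum_{i\in T}L_i)^\top p_T=0$ for $p\in U$ and $|T|\le r$. The case $|T|=1$ yields \eqref{eq:R}. The operator $\sum_{i\in T}L_i$ generates a chain on $\prod_{i\in T}\tilde S^{(i)}$. Its closed communicating classes are the products of classes, and their stationary distributions are the products of the $\mu_C$. Therefore
\begin{equation}\label{eq:marginals}
p_T\in\bigotimes_{i\in T}M_i\qquad\text{for all }p\in U\text{ and }|T|\le r.
\end{equation}

(1) The first claim is Lemma~\ref{lem:classes}(2). For the second, suppose that $F\neq\emptyset$. Choose a class $C_j$ for each player, with $|C_i|\geq2$ for some $i$, and let $s$ be a pure Nash equilibrium of the subgame on $\prod_jC_j$. Then $(L_jX^{(j)})(s)\le0$ for all $j$. For $j=i$ the inequality is strict, since some rate out of $s_i$ is positive and there are no ties. This contradicts \eqref{eq:dual}. So $F=\emptyset$, and Lemma~\ref{lem:outside} applies.

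(2) By Lemma~\ref{lem:outside} we may assume that $F\neq\emptyset$. By \eqref{eq:marginals}, Proposition~\ref{prop:oneclass} applies with $N(i)=[n]\setminus\{i\}$. It gives $m_j=1$ for all $j$. Now \eqref{eq:marginals} says that $p_T=\bigotimes_{i\in T}\mu_i$ for all $p\in P_G$ and $|T|\le r$.

(3) We continue with $F\neq\emptyset$ and $r=3$. The space $U^\perp$ contains $E_T$ for $1\le|T|\le3$. On the other hand, it is spanned by the restrictions to $\tilde S$ of the tight internal constraints. There are at most $\sum_if_i(f_i+1)$ of these, and they satisfy a non-trivial linear relation, by \eqref{eq:dual} and $g|_{\tilde S}=0$. Hence
\[\sum_if_i+\sum_{|T|\in\{2,3\}}f_T<\sum_if_i(f_i+1).\]
Proposition~\ref{prop:oneclass} and Lemma~\ref{lem:numbers} give $|F|=2$. All other players have $e_j=m_j=1$, so $p\in P_G$ is determined by $p_F=\bigotimes_{i\in F}\mu_i$. Thus $P_G$ is a singleton, and it equals $P_{\tilde G}$ by Lemma~\ref{lem:classes}(2).

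(4) Permutations of the players preserve $P_G$ and permute the rows of $A_G$. After averaging $y$, we may assume that the rates $\alpha^{(i)}_{k,\ell}$ do not depend on $i$. Let $p\in U$ be a symmetric tensor. Then $L_1^\top p$ is symmetric in its last $n-1$ arguments, so there is a direction $Y$ with $Y^{(1)}=L_1^\top p$. Lemma~\ref{lem:envelope} gives $n\|L_1^\top p\|^2=0$, and hence $L_i^\top p=0$ for all $i$. The average $q$ of the vertices of $P_G$ is symmetric, so \eqref{eq:R} holds. Dropping the index $i$ from the notation, we have shown that all symmetric tensors in $U$ lie in $M^{\otimes n}$.

By Lemma~\ref{lem:outside} we may assume that $f>0$. The symmetric tensors in $W$ form a space isomorphic to $Z\otimes\operatorname{Sym}^{n-1}M$, and this space meets $U$ only in $0$. On symmetric tensors, the constraints of all players coincide with those of player $1$. So Lemma~\ref{lem:W} gives $f\binom{m+n-2}{n-1}\le f$, that is, $m=1$. The symmetric tensors in $U$ therefore form the line through $q=\mu^{\otimes n}$. This line is cut out of $\operatorname{Sym}^n\RR^e$ by at most $e(e-1)$ equations. For $n\geq3$ this is impossible, because $e\geq2$ and
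\[
\binom{e+n-1}{n}-1-e(e-1)\geq\binom{e+2}{3}-1-e(e-1)=\frac{(e-1)(e^2-2e+6)}{6}>0.
\]

Finally, let $n=2$. By Lemma~\ref{lem:classes}(3), all internal constraints vanish at the relative interior point $\mu\otimes\mu$, so they are all tight. For non-zero $z\in Z$ we have $z\otimes\mu+\mu\otimes z\notin U$, which means that $\langle z,X^{(1)}(k,\cdot)\rangle$ is not constant in $k\in\tilde S^{(1)}$. So the only measures in $\RR\mu\oplus Z$ that make player $1$ indifferent on $\tilde S^{(1)}$ are the multiples of $\mu$. Hence every row of every $p\in P_G$ is a multiple of $\mu$, and by symmetry so is every column. Thus $P_G=\{\mu\otimes\mu\}$, and this equals $P_{\tilde G}$ by Lemma~\ref{lem:classes}(2).
\end{proof}

\section{Proof of the classification}
We first interpret Definition~\ref{def:admissible} in terms of games. For $i\in F$, let $\mu_i$ be a positive distribution on a set of $e_i\geq2$ strategies, and realize $E_i$ as the space of functions with $\mu_i$-mean zero. Set
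\[\cE(\mu):=\bigoplus_{T\in\cK(F)}E_T.\]
A zero-sum system $B$ then defines a game between the players in $F$, with payoffs $B_i:=\sum_TB_{i,T}$.

\begin{lemma}\label{lem:rank}
The span $R$ of the incentive constraints of this game is contained in $\cE(\mu)$. Equality holds if and only if $J_B$ and $\Phi_B$ are surjective. In that case every $T\in\cK(F)$ with $|T|\geq2$ lies in at least two of the $\cK_i$, and $\cK(F)$ is closed under taking non-empty subsets.
\end{lemma}
\begin{proof}
For fixed $k$, the functionals $u\mapsto u(k)-u(\ell)$ span $E_i^*$. So the differences $B_i(k,\cdot)-B_i(\ell,\cdot)$ span $\cD_i:=\{x\cdot B_i\mid x\in E_i^*\}$. The constraints of player $i$ therefore span $\RR^{e_i}\otimes\cD_i=\cD_i\oplus(E_i\otimes\cD_i)$, and $E_i\otimes\cD_i=\{\gamma\cdot B_i\mid\gamma\in\operatorname{End}(E_i)\}$. Thus $R$ consists of the functions
\begin{equation}\label{eq:span}
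\sum_ix_i\cdot B_i+\Phi_B(\gamma).
\end{equation}
If $B_{i,T}\neq0$, then $T\in\cK_j$ for some $j\neq i$ by the zero-sum condition, and so $T\setminus\{i\}\in\cK_j$. This proves $R\subseteq\cE(\mu)$.

The component of \eqref{eq:span} in $\bigoplus_jE_j$ is $J_B(x)$. So $R=\cE(\mu)$ if both maps are surjective. Conversely, let $R=\cE(\mu)$. Then $J_B$ is surjective, and hence bijective. An element of $\bigoplus_{T\in\cK(F),\,|T|\geq2}E_T$ thus has the form \eqref{eq:span} with $x=0$, so $\Phi_B$ is surjective.

If $\Phi_B$ is surjective, then for each $T\in\cK(F)$ with $|T|\geq2$ some $B_{i,T}$ is non-zero, and hence at least two are. After deleting any one element of $T$, one of these two players remains, so the smaller set is in $\cK(F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\emph{The polytope.} Apply Lemma~\ref{lem:envelope} to directions with a single non-zero component. This gives
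\begin{equation}\label{eq:local}
L_i^\top p_T=0\qquad\text{for all }p\in U,\ i\in[n],\ T\in\cK_i.
\end{equation}
In particular \eqref{eq:R} holds. In the function $\psi$ of Lemma~\ref{lem:outside}, the summands of $X^{(j)}$ that do not involve $s_i$ cancel. So $\psi$ is a sum of functions of $s_T$ with $T\in\cK_j$, and \eqref{eq:local} shows that $P_G=P_{\tilde G}$.

Now apply Proposition~\ref{prop:oneclass}, with $N(i)$ the set of neighbors of $i$. Frozen players and their neighbors have a single class. A neighbor $j$ that is not frozen therefore has $e_j=m_j=1$, which proves (T2). So for $i\in F$, the restriction of $X^{(i)}$ to $\tilde S$ is a sum of functions of $s_T$ with $T\in\cK_i$ and $T\subseteq F$. Since $L_i$ kills constants and preserves $E_i$, we get
\begin{equation}\label{eq:Bi}
B_i:=-L_iX^{(i)}|_{\tilde S}\ \in\bigoplus_{T\in\cK_i,\ T\subseteq F}E_T.
\end{equation}
On $\tilde S$ we have $g=0$ and $L_jX^{(j)}=0$ for $j\notin F$, so $\sum_{i\in F}B_i=0$. The component of $B_i$ in $E_{\{i\}}$ vanishes, because no other $B_j$ has such a component. Hence the components of the $B_i$ form a zero-sum system.

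Since $L_i^\top$ is an automorphism of $Z_i$, the differences of slices of $B_i$ in the $i$-th direction span the same space as those of $X^{(i)}|_{\tilde S}$. So the space $R$ of Lemma~\ref{lem:rank} is the span of the internal constraints of $G$, restricted to $\tilde S$. Lemmas~\ref{lem:classes}(1) and~\ref{lem:rank} give $U^\perp\subseteq R\subseteq\cE(\mu)$. Conversely, if $T\in\cK_i$ and $T\subseteq F$, then $E_T=L_iE_T\subseteq U^\perp$ by \eqref{eq:local}. Thus
\[U^\perp=R=\cE(\mu).\]
This gives the dimension formula. By Lemma~\ref{lem:rank}, it also gives (T3) and shows that $\cK(F)$ is closed under taking non-empty subsets. The description of the affine hull follows, since a measure $p$ of mass one has $p_T=\bigotimes_{i\in T}\mu_i$ exactly when it annihilates $E_{T'}$ for all non-empty $T'\subseteq T$.

If an active player $i$ had no active neighbor, then $X^{(i)}|_{\tilde S}$ would depend on $s_i$ only. The incentive constraints would force it to be constant, contradicting Remark~\ref{rem:generic}(1). This proves (T1).

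\smallskip
\emph{Construction of a game.} Assume (T1)--(T3). We construct $X_0\in\cX_\cK$ such that all nearby games in $\cX_\cK$ have type $(e,F)$. This suffices, because generic games are dense. We first define the payoffs on $S':=\prod_i[e_i]$. Let $\nu_i$ be the uniform distribution on $[e_i]$. Inactive players get payoff $0$. For $i\in F$, set $X_0^{(i)}:=B_i$, where $B$ is a zero-sum system with $J_B$ and $\Phi_B$ surjective, realized with respect to $\nu$.

For the set $I'$ of active players outside $F$ we use a scoring rule, as in \cite{KRV,AK}. For each active $j$, choose an injective function $\xi_j$ on $[e_j]$ with sum zero. For each $i\in I'$, choose an active neighbor $j(i)$. For small $\varepsilon>0$,
\[
q^0(s):=\frac1{|S'|}\Bigl(1+\varepsilon\sum_{i\in I'}\xi_i(s_i)\,\xi_{j(i)}(s_{j(i)})\Bigr)
\]
is a positive distribution on $S'$. Its marginal on $F$ and its one-player marginals are uniform. For $i\in I'$, only the summands supported on $\{i,j(i)\}$ contribute to the conditional expectation of $\xi_{j(i)}$ given $s_i=k$. This expectation is therefore $c_i\xi_i(k)$, for a constant $c_i>0$. Set
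\[X_0^{(i)}(s):=-\bigl(c_i\xi_i(s_i)-\xi_{j(i)}(s_{j(i)})\bigr)^2.\]
Under $q^0$, a deviation from $k$ to $\ell\neq k$ costs $c_i^2(\xi_i(k)-\xi_i(\ell))^2>0$ in conditional expectation.

Extend all payoffs to $S$ by $X_0^{(i)}(s):=X_0^{(i)}(s')-\one_{s_i>e_i}$, where $s'$ arises from $s$ by replacing each $s_j>e_j$ with $1$. Then $X_0\in\cX_\cK$, and every strategy $k>e_i$ is strictly dominated by strategy $1$.

\smallskip
\emph{Nearby games.} Let $X\in\cX_\cK$ be close to $X_0$. The strategies $k>e_i$ remain strictly dominated. They are never used, and a constraint for deviating to them from a used strategy is neither binding nor tight. So we may work on $S'$.

For real numbers $\alpha=(\alpha^{(i)}_{k,\ell})$, with $i\in F$ and distinct $k,\ell\in[e_i]$, define $L_i^\alpha$ by \eqref{eq:L}, and set
\[\Psi_X(\alpha):=\sum_{i\in F}L_i^\alpha X^{(i)}=-\sum\alpha^{(i)}_{k,\ell}H^{(i)}_{k,\ell}\in\RR^{S'}.\]
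Let $\Pi$ be the orthogonal projection onto $\cE(\nu)$. By Lemma~\ref{lem:rank}, the linear map $\Pi\Psi_{X_0}$ has image $\cE(\nu)$. Its kernel contains the vector $\alpha^0$ with entries $1/e_i$, since $L_i^{\alpha^0}B_i=-B_i$. The kernel of a surjective linear map varies continuously with the map, so $\Pi\Psi_X(\alpha)=0$ for some $\alpha$ close to $\alpha^0$.

These rates are positive, and their stationary distributions $\mu_i$ are close to the $\nu_i$. By (T2) and the argument for \eqref{eq:Bi}, we have $\Psi_X(\alpha)\in\cE(\mu)$. This space is close to $\cE(\nu)$, so $\Pi$ is injective on it. Hence $\Psi_X(\alpha)=0$, and all constraints on $S'$ of the players in $F$ are tight. Pairing this identity with $\bigotimes_{j\in F\setminus\{i\}}\mu_j$, as in Lemma~\ref{lem:classes}(3), shows that this distribution makes player $i\in F$ indifferent on $[e_i]$.

Now consider $q(s):=q^0(s)\prod_{i\in F}e_i\mu_i(s_i)$. This is a positive distribution on $S'$ with $q_F=\bigotimes_{i\in F}\mu_i$, so it satisfies the constraints of the players in $F$. It is close to $q^0$, so it satisfies those of the players in $I'$ strictly. Hence $q\in P_G$, and $G$ has type $(e,F)$.
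\end{proof}

It remains to decide admissibility in the three cases of Theorem~\ref{thm:lists}. From now on $f_i=e_i-1$.

\begin{proposition}\label{prop:admissible}
Let $F$ be a non-empty set of active players.
\begin{enumerate}
\item For graphical games, $(e,F)$ is admissible if and only if $F$ is a disjoint union of pairs $\{i,j\}$ with $N(i)\cap F=\{j\}$, $N(j)\cap F=\{i\}$, and $e_i=e_j$.
\item For polymatrix games on the complete graph, $(e,F)$ is admissible if and only if the $f_i$ with $i\in F$, arranged decreasingly, satisfy \eqref{eq:super}.
\item For polymatrix games on any graph, with $e_i=2$ for $i\in F$, the pair $(e,F)$ is admissible if and only if $F$ induces a forest with a perfect matching.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $(e,F)$ be admissible. By Lemma~\ref{lem:rank}, each pair and each triple in $\cK(F)$ lies in two of the $\cK_i$. For pairs, this says that the neighbor relation on $F$ is symmetric. For triples, it says that any two neighbors in $F$ of a player in $F$ are neighbors of each other. So $F$ induces a disjoint union of cliques, and $J_B$ and $\Phi_B$ split as direct sums over these cliques.

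On a clique $Q$, surjectivity of $J_B$ gives $f_i\le\sum_{j\in Q\setminus\{i\}}f_j$. The map $\Phi_B$ is surjective and kills the tuple of identity maps, so $\sum_{T\subseteq Q,\,|T|\geq2}f_T<\sum_{i\in Q}f_i^2$. By Lemma~\ref{lem:numbers}, $Q$ is a pair with equal $f_i$. Conversely, on such a pair, any invertible matrix $B_{i,Q}=-B_{j,Q}$ makes both maps surjective.

\smallskip
For polymatrix games, a zero-sum system is a collection of $f_i\times f_j$ matrices $B_{ij}=-B_{ji}^\top$, indexed by the edges in $F$. The map $J_B$ is surjective exactly when the skew-symmetric block matrix $(B_{ij})$, with all other blocks zero, is invertible. Moreover,
\[\Phi_B(\gamma)_{ij}=\gamma_iB_{ij}-B_{ij}\gamma_j^\top.\]

(3) Here all blocks are scalars. The Pfaffian of $(B_{ij})$ is a non-zero polynomial exactly when $F$ has a perfect matching. The linear forms $\gamma_i-\gamma_j$, indexed by the edges, are independent exactly when $F$ induces a forest.

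\smallskip
(2) Let $F=[c]$ and $f_1\geq\dots\geq f_c$. We claim that $\Phi_B$ is surjective for general $B$ if and only if $f_i\geq\sum_{j>i}f_j$ for all $i$. This suffices. Indeed, surjectivity of $J_B$ requires $f_1\le\sum_{j>1}f_j$. In case of equality, it is achieved by taking $(B_{12},\dots,B_{1c})$ invertible and $B_{ij}=0$ for $i,j>1$.

If the inequalities hold, then each matrix $(B_{i,i+1},\dots,B_{ic})$ has independent columns. So we can reach any prescribed value of $\Phi_B$ by setting $\gamma_c=0$ and solving for $\gamma_{c-1},\dots,\gamma_1$ in turn.

Now suppose that one of the inequalities fails. Surjectivity of $\Phi_B$ is inherited by subsets of the players. We may therefore assume that the failure occurs at $i=1$, and that $c$ is minimal with
\[t:=f_2+\dots+f_c-f_1\geq1.\]
Then $c\geq3$ and $t\le f_c$. For general $B$, the kernel of $(B_{12},\dots,B_{1c})$ has dimension $t$. Write a basis of it as the columns of a matrix with blocks $v_j$ of size $f_j\times t$, for $j=2,\dots,c$. Deleting the block $B_{1j}$ leaves a general matrix with $f_1$ rows and at most $f_1$ columns. These columns are independent, so each $v_j$ has rank $t$.

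For matrices $Q_{ij}=Q_{ji}^\top$ of size $f_i\times f_j$, we have
\[
\sum_{i<j}\operatorname{tr}\bigl(Q_{ij}^\top\,\Phi_B(\gamma)_{ij}\bigr)=\sum_i\operatorname{tr}\Bigl(\gamma_i\sum_{j\neq i}B_{ij}Q_{ji}\Bigr).
\]
To show that $\Phi_B$ is not surjective, it thus suffices to find $(Q_{ij})\neq0$ with $\sum_{j\neq i}B_{ij}Q_{ji}=0$ for all $i$.

Set $\Gamma:=v_2^\top B_{23}v_3$. The linear map $\Lambda\mapsto\Gamma\Lambda^\top-\Gamma^\top\Lambda$ sends $t\times t$ matrices to matrices of trace zero, so its kernel contains some $\Lambda\neq0$. Define
\[y_2:=-B_{23}v_3\Lambda^\top,\qquad y_3:=-B_{32}v_2\Lambda,\qquad y_j:=0\quad(j>3).\]
Then $\sum_{j>1}v_j^\top y_j=-\Gamma\Lambda^\top+\Gamma^\top\Lambda=0$. So the columns of the matrix with blocks $y_j$ are orthogonal to the kernel of $(B_{12},\dots,B_{1c})$, and they lie in the image of its transpose. Hence there is an $f_1\times t$ matrix $w$ with $B_{j1}w=y_j$ for all $j>1$. Put
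\[Q_{1j}:=wv_j^\top\quad(j>1),\qquad Q_{23}:=v_2\Lambda v_3^\top\neq0,\]
and $Q_{ij}:=0$ for all other $i<j$. For $i=1$, the sum $\sum_{j\neq i}B_{ij}Q_{ji}$ equals $(\sum_jB_{1j}v_j)w^\top=0$. For $i=2$, $i=3$, and $i>3$, it equals
\[(y_2+B_{23}v_3\Lambda^\top)v_2^\top,\qquad(y_3+B_{32}v_2\Lambda)v_3^\top,\qquad y_iv_i^\top,\]
respectively, and all of these vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Combine Theorem~\ref{thm:structure} with Proposition~\ref{prop:admissible}. In (1), each frozen pair lowers the dimension by $2f_i+f_i^2=e_i^2-1$. In (2), condition (T2) says that $F$ is empty or consists of all active players, and we use $\prod_ie_i=\sum_{T\subseteq[n]}f_T$. In (3), $I$ is the set of active players, and (T2) says that $F$ is a union of components of the subgraph induced by $I$.
\end{proof}

We close with an example showing that the number three in Theorem~\ref{thm:intro1} is optimal.

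\begin{example}\label{ex:hexagon}
Let player $1$ choose $x\in[3]$, and let players $2$ and $3$ choose signs $y,z\in\{\pm1\}$. With $a=(1,-1,0)$ and $b=(1,1,-2)$, consider the polymatrix game
\[X^{(1)}=a_xy+b_xz,\qquad X^{(2)}=-a_xy+yz,\qquad X^{(3)}=-b_xz-yz.\]
It comes from the zero-sum system $B_{12}=a$, $B_{13}=b$, $B_{23}=1$. Since $a,b$ form a basis of $E_1$, both $J_B$ and $\Phi_B$ are surjective. By the proof of Theorem~\ref{thm:structure}, in every nearby polymatrix game all constraints are tight, and there is a correlated equilibrium $\mu_1\otimes\mu_2\otimes\mu_3$ close to the uniform distribution. If such a game $G$ is generic among polymatrix games, then $P_G$ consists of all pairwise independent distributions with marginals $\mu_i$. These are
\[p(x,y,z)=\mu_1(x)\mu_2(y)\mu_3(z)+\frac{\theta_x\,yz}{12},\qquad\theta_1+\theta_2+\theta_3=0,\]
where non-negativity confines each $\theta_x$ to an interval close to $[-1,1]$. So $P_G$ is a hexagon, for a non-empty open set of games in a $2$-rich family.

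A full-dimensional correlated equilibrium polytope of dimension $2$ belongs to a game with three strategy profiles. In such a game only one player has a choice, and the polytope is a triangle. Hence $P_G$ is not even combinatorially equivalent to the full-dimensional polytope of any game.

More generally, let $n\geq3$, $d_1\geq3$, and $d_2,d_3\geq2$. Let $\cK_i$ consist of all $T\ni i$ that do not contain $\{1,2,3\}$. The construction in the proof of Theorem~\ref{thm:structure}, with $e=(3,2,2,1,\dots,1)$ and $F=\{1,2,3\}$, gives the same hexagons for an open set of games in $\cX_\cK$. So Theorem~\ref{thm:main}(3) fails as soon as one such triple is left out of the definition of a $3$-rich family. \QEDA
\end{example}

\end{document}
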